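\documentclass[a4paper,10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\X{{\mathcal X}}
\def\V{{\mathcal V}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\M{{\mathcal M}}
\def\SF{{\mathcal {SF}}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{Strongly flat covers of acts over monoids\\ and semi-cosimplicial colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every module has a flat cover, but an act over a monoid need not have a strongly flat cover, and Bailey and Renshaw asked for a characterisation of the monoids over which such covers always exist. We solve this problem. Every $S$-act has a strongly flat cover if and only if the indecomposable strongly flat $S$-acts are bounded in size, and this happens if and only if $S$ contains no faithful solution of the semi-cosimplicial identities. It follows that covers exist over all idempotent monoids but not over all commutative ones, and that no first order characterisation is possible. We also show that the same obstruction governs covers in every variety of algebras. Assuming a proper class of strongly compact cardinals, every algebra in a variety has a flat cover if and only if semi-cosimplicial colimits of finitely generated free algebras are flat. The characterisation for monoids needs no such assumption.
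\end{abstract}

\section{Introduction and Preliminaries}

Let $S$ be a monoid. By an $S$-act we always mean a non-empty right $S$-act. Background on acts can be found in~\cite{kilp-00}, on colimits in~\cite{adamek-94}, and on set theory in~\cite{kanamori-03}. We work in ZFC. Large cardinals occur only in Section 3, where they are mentioned explicitly, and Sections 4 and 5 do not depend on them.

Bican, El Bashir and Enochs~\cite{bican-01} proved that every module has a flat cover. The question makes sense in any variety of algebras if `flat' is taken to mean `directed colimit of finitely generated free algebras' (see~\cite{rosicky-02}), and for acts this gives the class $\SF$ of strongly flat acts. Kruml~\cite{kruml-08} found a necessary condition for the existence of flat covers and showed that it fails in several varieties, including the acts over one particular monoid. In the other direction, Bailey and Renshaw~\cite{bailey-14} proved that every $S$-act has an $\SF$-cover provided that the indecomposable strongly flat $S$-acts are bounded in size, and found several families of monoids with such a bound. They showed that the full transformation monoid on $\mathbb N$ has no such bound, and left the existence of covers undecided in that case. The problem of finding necessary and sufficient conditions on $S$ was posed in~\cite{bailey-16} and is recorded as open by Cox~\cite{cox-25}.

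Our main result, Theorem~\ref{main}, solves this problem. The sufficient condition of Bailey and Renshaw turns out to be necessary, and it can be read off from the multiplication of $S$. Some $S$-act fails to have an $\SF$-cover if and only if there are elements $d^n_i\in S$ $(n\ge1,\ 0\le i\le n)$ with
\begin{equation}\label{coface}
d^{n+1}_jd^n_i=d^{n+1}_id^n_{j-1}\qquad(0\le i<j\le n+1)
\end{equation}
such that, for every $n\ge 1$, the $n+1$ products
\begin{equation}\label{vertices}
v^n_i=(d^n_n\cdots d^{i+1}_{i+1})(d^i_0\cdots d^1_0)\qquad(0\le i\le n)
\end{equation}
are distinct. Here an empty product is 1.

In Section 2 we introduce semi-cosimplicial diagrams and a method of extracting them from large direct systems. In Section 3 we show that they are an obstruction to covers in any variety, and that in the presence of strongly compact cardinals they are the only obstruction. Section 4 contains the characterisation for monoids. In Section 5 we apply it to particular monoids, answer a second question from~\cite{bailey-16}, and show that both the cardinal bound in the characterisation and its logical complexity are best possible.

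Two of our tools come from elsewhere. The use of cosimplicial objects to obstruct covers is due to Kruml~\cite{kruml-08}. The extraction method is Morley's~\cite{morley-65}, and its categorical forms~\cite[Theorem 3.4.1]{makkai-89} and~\cite[Theorem 3.1]{rosicky-21} are close to the equivalence of (3) and (4) in Theorem~\ref{main}. What is new is that covers force a bound on the indecomposable acts, the resulting characterisation and its consequences, and the sufficiency half of the general criterion.

\bigskip

Let $\X$ be a class of acts, or of algebras in some variety. A homomorphism $p:P\to A$ with $P\in\X$ is an {\em $\X$-precover} of $A$ if every homomorphism from a member of $\X$ to $A$ factors through $p$. It is an {\em $\X$-cover} if, in addition, every endomorphism $e$ of $P$ with $pe=p$ is an automorphism.

An $S$-act $F$ is {\em strongly flat} if it satisfies the following two conditions for all $x,y\in F$ and $s,t\in S$.
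\begin{enumerate}
\item[$(P)$] If $xs=yt$ then $x=zu$, $y=zv$ and $us=vt$ for some $z\in F$ and $u,v\in S$.
\item[$(E)$] If $xs=xt$ then $x=zu$ and $us=ut$ for some $z\in F$ and $u\in S$.
\end{enumerate}
By Stenstr\"om's theorem~\cite{stenstrom-71} these are exactly the directed colimits of finitely generated free acts. The class $\SF$ is closed under directed colimits, and a coproduct (disjoint union) of acts is strongly flat if and only if each summand is. Every act is a coproduct of indecomposable acts. An act is {\em locally cyclic} if any two of its elements lie in a cyclic subact, and such an act is indecomposable. We shall need the following standard fact.

\begin{lemma}\label{filter}
Let $S$ be a monoid and let $F$ be an indecomposable strongly flat $S$-act. Then $F$ is locally cyclic. Moreover, given $y_1,\ldots,y_n\in F$ and finitely many relations of the form $y_js=y_kt$, there exist $z\in F$ and $u_1,\ldots,u_n\in S$ such that $y_j=zu_j$ for all $j$ and $u_js=u_kt$ for each of the given relations.
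\end{lemma}
\begin{proof}
By $(P)$, lying in a common cyclic subact is a transitive relation on $F$. Its classes are subacts, so there is only one class. Hence we can write $y_j=zu_j$ for a single $z$. If $y_js=y_kt$ is one of the relations then $(E)$ gives $z=z'w$ with $wu_js=wu_kt$. Replace $z$ by $z'$ and each $u_i$ by $wu_i$. This preserves the equations in $S$ already obtained, so we can treat the relations one at a time.
\end{proof}

\section{Semi-cosimplicial Diagrams and Directed Colimits}

Let $\Delta$ be the category whose objects are the sets $[n]=\{0,\ldots,n\}$, $n\ge0$, and whose morphisms are the {\em strictly} increasing maps. It is generated by the maps $\delta^n_i:[n-1]\to[n]$, where $\delta^n_i$ omits the value $i$, and its defining relations are the identities~\eqref{coface} with $\delta$ in place of $d$.

A {\em semi-cosimplicial diagram}, or {\em $\Delta$-diagram}, in a category $\C$ is a functor $X:\Delta\to\C$. We write $X_n$ for $X([n])$. A {\em cocone} on $X$ with vertex $A$ is a family of morphisms $a_n:X_n\to A$ with $a_nX(f)=a_m$ for all $f:[m]\to[n]$. The colimit of $X$ is the vertex of a universal cocone. It is not a directed colimit, since a cocone must equalise parallel maps.

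Let $L$ be a non-empty linearly ordered set and let $\Fin(L)$ be the directed set of its non-empty finite subsets. For $I\subseteq J$ in $\Fin(L)$ let
$$
\iota_{I,J}:[|I|-1]\to[|J|-1]
$$
be the map that lists the positions of the elements of $I$ within $J$. A $\Delta$-diagram $X$ gives a direct system over $\Fin(L)$ with objects $X_{|I|-1}$ and maps $X(\iota_{I,J})$. We denote its directed colimit by $X(L)$ and the canonical maps by $\varepsilon_I:X_{|I|-1}\to X(L)$.

The next lemma goes in the opposite direction. Recall that $\beth_0=\aleph_0$, that $\beth_{\alpha+1}=2^{\beth_\alpha}$, and that suprema are taken at limit ordinals. We use the Erd\H os--Rado theorem (see~\cite[Section 7]{kanamori-03}) in the following form. If the $(n+1)$-element subsets of a set of cardinality greater than $\beth_{\beta+n}$ are coloured with at most $\beth_\beta$ colours, then there is a subset of cardinality greater than $\beth_\beta$ whose $(n+1)$-element subsets all have the same colour.

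\begin{lemma}[Cf. \cite{morley-65}]\label{extract}
Let $\kappa$ be an infinite cardinal and let $\D$ be a category with at most $\kappa$ morphisms. Suppose that for each $\alpha<\kappa^+$ we have a linearly ordered set $L_\alpha$ with $|L_\alpha|\ge\beth_\alpha$ and a functor $Y_\alpha:\Fin(L_\alpha)\to\D$. Then there is a $\Delta$-diagram $X$ in $\D$ with the following property. For every $n\ge0$ there exist $\alpha<\kappa^+$ and $J\subseteq L_\alpha$ with $|J|=n+1$ such that
$$
Y_\alpha(I)=X_{|I|-1}\quad\text{and}\quad Y_\alpha(I\subseteq I')=X(\iota_{I,I'})
$$
for all non-empty $I\subseteq I'\subseteq J$.
\end{lemma}
\begin{proof}
Define the colour of $I'\in\Fin(L_\alpha)$ to be the function $\iota_{I,I'}\mapsto Y_\alpha(I\subseteq I')$, where $I$ runs over the non-empty subsets of $I'$. There are at most $\kappa$ colours. We choose colours $c_0,c_1,\ldots$ so that the following holds for every $n$.
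\begin{enumerate}
\item[$(*_n)$] For each $\beta<\kappa^+$ there exist $\alpha<\kappa^+$ and $H\subseteq L_\alpha$ with $|H|\ge\beth_\beta$ such that, for all $m<n$, every $(m+1)$-element subset of $H$ has colour $c_m$.
\end{enumerate}
Condition $(*_0)$ holds by hypothesis. Assume $(*_n)$ and let $\kappa\le\beta<\kappa^+$, so that $\kappa\le\beth_\beta$. Take $H$ as in $(*_n)$ for the ordinal $\beta+\omega$. By the Erd\H os--Rado theorem, $H$ has a subset of cardinality at least $\beth_\beta$ whose $(n+1)$-element subsets have a single colour $c(\beta)$. Since $\kappa^+$ is regular, some colour $c_n$ equals $c(\beta)$ for unboundedly many $\beta$. This gives $(*_{n+1})$.

For $f:[k]\to[m]$ put $X(f)=c_m(f)$, and let $X_m$ be the object whose identity morphism is $c_m(1_{[m]})$. The required equations hold when $J$ is any $(n+1)$-element subset of a set $H$ given by $(*_{n+1})$. Every composable pair of maps between $[0],\ldots,[n]$ comes from a chain $I\subseteq I'\subseteq I''\subseteq J$, and so $X$ is a functor because $Y_\alpha$ is.
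\end{proof}

In particular the lemma applies to a single functor on $\Fin(L)$ when $|L|\ge\beth_{\kappa^+}$.

\section{Covers and Precovers}

In this section $\V$ is a variety of finitary algebras, such as the variety of $S$-acts, and all algebras are non-empty. We let $\X\subseteq\V$ be a class that is closed under isomorphisms and directed colimits.

For $A\in\V$, let $\X/A$ be the category whose objects are the homomorphisms $Y\to A$ with $Y\in\X$ and whose morphisms are the homomorphisms commuting with the maps to $A$. We usually name an object by its domain. This category has directed colimits, and they are computed on the underlying sets. Say that $A$ has the {\em cocone property} if every $\Delta$-diagram in $\X/A$ has a cocone in $\X/A$.

\begin{lemma}\label{cocone}
Every algebra in $\V$ has the cocone property if and only if $\X$ is closed under colimits of $\Delta$-diagrams.
\end{lemma}
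\begin{proof}
If $\X$ is closed under these colimits then they provide the cocones. Conversely, let $X$ be a $\Delta$-diagram in $\X$ with colimit $A$, and regard it as a diagram in $\X/A$. A cocone with vertex $p:Y\to A$ induces $s:A\to Y$ with $ps=1_A$. Then $A$ is the directed colimit of the chain $Y\to Y\to\cdots$ in which every map is $sp$, and so $A\in\X$.
\end{proof}

The following is a version, for arbitrary classes, of Kruml's necessary condition.

\begin{proposition}[Cf. \cite{kruml-08}]\label{necessary}
Let $A\in\V$. If $A$ has an $\X$-precover then $A$ has the cocone property.
\end{proposition}
\begin{proof}
Let $p:P\to A$ be a precover and let $X$ be a $\Delta$-diagram in $\X/A$. Define a small category $\D$ as follows. Its objects are the pairs $(n,h)$, where $h:X_n\to P$ is a morphism of $\X/A$, and a morphism $(m,h')\to(n,h)$ is a map $f:[m]\to[n]$ in $\Delta$ with $hX(f)=h'$. Let $\kappa$ be an infinite bound for the number of morphisms of $\D$, and let $L$ be linearly ordered of cardinality $\beth_{\kappa^+}$.

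Since $X(L)$ is an object of $\X/A$, there is a morphism $g:X(L)\to P$ in $\X/A$. Sending $I$ to $(|I|-1,g\varepsilon_I)$ and $I\subseteq J$ to $\iota_{I,J}$ defines a functor $\Fin(L)\to\D$. The diagram given by Lemma~\ref{extract} has the form $[n]\mapsto(n,h_n)$, $f\mapsto f$. Thus $h_nX(f)=h_m$ for all $f:[m]\to[n]$, and $(h_n)$ is a cocone with vertex $P$.
\end{proof}

Two elements of an object $Y$ of $\X/A$ are {\em separated in $Y$} if no morphism of $\X/A$ with domain $Y$ identifies them. Morphisms clearly take separated pairs to separated pairs. We call $Y$ {\em reduced} if any two distinct elements are separated, that is, if every morphism with domain $Y$ is injective. The next lemma is known (see~\cite[Lemma 4.10 and Theorem 4.11]{bailey-14} for acts, and also~\cite{rosicky-02}), and we include a short proof.

\begin{lemma}\label{reduced}
Let $A\in\V$. Every object of $\X/A$ has a morphism to a reduced object. If $A$ has an $\X$-precover then it has an $\X$-cover.
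\end{lemma}
\begin{proof}
Given $Y$, well-order the pairs of its elements and build a chain in $\X/A$ starting at $Y$. At a successor step, apply a morphism that identifies the images of the next pair if there is one, and apply the identity otherwise. At limit steps take the colimit. We obtain $Y\to Y^+$ such that the images of any two elements of $Y$ are equal or separated. The colimit of $Y\to Y^+\to Y^{++}\to\cdots$ is then reduced.

It follows that if $A$ has a precover then it has a reduced precover $P$. Every endomorphism $e$ of $P$ in $\X/A$ is injective. Suppose that some such $e$ is not onto. Build a direct system $(P_\xi)_{\xi\le\lambda}$ in $\X/A$, where $\lambda>|P|$ is an infinite cardinal and every $P_\xi$ is $P$. The map $P_\xi\to P_{\xi+1}$ is $e$, and at a limit step we map the colimit of the earlier terms to $P$ by the precover property. All the maps in the system are injective because $P$ is reduced. So the images of the $P_\xi$ in $P_\lambda$ form a strictly increasing chain of $\lambda$ subsets of $P$, which is impossible. Hence $P$ is a cover.
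\end{proof}

We now prove a converse to Proposition~\ref{necessary}. Call $\X$ {\em axiomatisable} if, for some cardinal $\mu$, it is the class of algebras in $\V$ satisfying a set of sentences of the infinitary language $L_{\mu,\mu}$. An uncountable regular cardinal $\theta$ is {\em strongly compact} if every $\theta$-complete filter on any set extends to a $\theta$-complete ultrafilter. Such a cardinal is inaccessible. If $\theta$ exceeds $\mu$, the number of axioms and the number of operations, then the theorems of L\"owenheim--Skolem and \L o\'s give the following.
\begin{enumerate}
\item[(a)] Every subset of size less than $\theta$ of a member of $\X$ is contained in a subalgebra of size less than $\theta$ that belongs to $\X$.
\item[(b)] $\X$ is closed under ultraproducts by $\theta$-complete ultrafilters.
\end{enumerate}

\begin{theorem}\label{general}
Assume that there is a proper class of strongly compact cardinals. Let $\V$ be a variety and let $\X\subseteq\V$ be an axiomatisable class that is closed under coproducts and directed colimits and contains the free algebra on one generator. Then an algebra $A$ has an $\X$-cover if and only if it has the cocone property. Consequently every algebra in $\V$ has an $\X$-cover if and only if $\X$ is closed under colimits of $\Delta$-diagrams.
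\end{theorem}
\begin{proof}
By Lemma~\ref{cocone} and Proposition~\ref{necessary} we need only show that an algebra $A$ with the cocone property has a cover. Choose a strongly compact $\theta>|A|$ for which (a) and (b) hold. Call a subalgebra {\em small} if it belongs to $\X$ and has cardinality less than $\theta$.

\smallskip

We first show, by a standard use of strong compactness (compare~\cite[Section 5.5]{makkai-89}), that if $y,y'$ are separated in an object $Z$ of $\X/A$ then they are separated in a small subalgebra of $Z$. Let $D$ be the set of small subalgebras that contain $y$ and $y'$. Suppose that for every $W\in D$ there is an object $q_W:Z_W\to A$ and a morphism $h_W:W\to Z_W$ with $h_W(y)=h_W(y')$. By (a), any fewer than $\theta$ of the sets $D_z=\{W\in D:z\in W\}$, $z\in Z$, have non-empty intersection. So all of these sets belong to a $\theta$-complete ultrafilter $U$ on $D$. By (b), the ultraproduct $Z^*=\prod_WZ_W/U$ belongs to $\X$. Since $|A|<\theta$, for each $(z_W)\in\prod_W Z_W$ the function $W\mapsto q_W(z_W)$ is constant on a set in $U$, and taking this constant value defines a homomorphism $Z^*\to A$. Sending $z$ to the class of $(h_W(z))_{W\in D_z}$ is now a morphism $Z\to Z^*$ in $\X/A$ that identifies $y$ and $y'$, a contradiction.

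\smallskip

Next we show that every reduced object $Z$ has cardinality less than $\beth_{\theta^+}$. Suppose not, and order $Z$ linearly. By induction on $|I|$, using (a) and the previous paragraph, choose small subalgebras $W_I$ for $I\in\Fin(Z)$ such that
\begin{enumerate}
\item $I\subseteq W_I$, and $W_I\subseteq W_J$ whenever $I\subseteq J$;
\item $y$ and $y'$ are separated in $W_{\{y,y'\}}$ whenever $y\ne y'$.
\end{enumerate}
Let $\D$ be the category of pairs $(W,\bar w)$, where $W$ is an object of $\X/A$ whose underlying set is an ordinal less than $\theta$ and $\bar w$ is a finite tuple in $W$. Its morphisms are those of $\X/A$, with no condition on the tuples. As $\theta$ is inaccessible, $\D$ has at most $\theta$ morphisms. Equip $W_I$ with the increasing enumeration of $I$ and replace it by an isomorphic copy in $\D$. The inclusions then give a functor $\Fin(Z)\to\D$.

Let $X$ be the $\Delta$-diagram given by Lemma~\ref{extract}, and let $x$ be the distinguished element of $X_0$. By the case $n=1$ of that lemma and by condition 2, the elements $X(\delta^1_1)(x)$ and $X(\delta^1_0)(x)$ are separated in $X_1$. But $X$ has a cocone $(h_n)$ in $\X/A$, and $h_1X(\delta^1_1)=h_0=h_1X(\delta^1_0)$. This is a contradiction.

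\smallskip

The reduced objects therefore have a set of representatives up to isomorphism. This set is non-empty by Lemma~\ref{reduced}, since the free algebra on one generator maps to $A$. By the same lemma the coproduct of the representatives is a precover of $A$, and $A$ has a cover.
\end{proof}

Call an algebra {\em flat} if it is a directed colimit of finitely generated free algebras. We use the standard equational criterion: $Y$ is flat if and only if every solution in $Y$ of a finite system of equations is the image, under a homomorphism, of a solution in a finitely generated free algebra. It shows that the flat algebras are axiomatisable and closed under directed colimits. They are also closed under coproducts, because finitely generated free algebras are closed under finite coproducts.

\begin{corollary}\label{varieties}
Let $\V$ be a variety. If every algebra in $\V$ has a flat cover, then the colimit of every $\Delta$-diagram of finitely generated free algebras is flat. The converse holds if there is a proper class of strongly compact cardinals.
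\end{corollary}
\begin{proof}
The first statement follows from Lemma~\ref{cocone} and Proposition~\ref{necessary}. For the converse, by Theorem~\ref{general} it is enough to show that the colimit $A$ of a $\Delta$-diagram $X$ of flat algebras is flat.

Let $\bar a$ be a solution in $A$ of a finite system $\Sigma$. The algebra $A$ is generated by the elements of the $X_n$, subject to the relations holding in the individual $X_n$ and the relations $x=X(f)(x)$. Write $\bar a$ as a tuple of terms in these generators. The equations $\Sigma$ then follow from a finite set $R$ of the defining relations. Let $G_n\subseteq X_n$ be the finite set of generators occurring in the terms or in $R$.

We construct a $\Delta$-diagram $Y$ of finitely generated free algebras, a natural transformation $\eta:Y\to X$, and preimages $\hat x\in Y_n$ of the elements $x\in G_n$ that satisfy $R$, with $Y(f)$ in place of $X(f)$. Suppose that this has been done below level $n$. The unknowns at level $n$ are the elements $\hat x$ for $x\in G_n$ and, for each $f:[m]\to[n]$ with $m<n$, the images under $Y(f)$ of the free generators of $Y_m$. The conditions $Y(f)Y(g)=Y(fg)$, together with those relations of $R$ whose highest level is $n$, form a finite system of equations in these unknowns. The elements of $G_n$ and the maps $X(f)\eta_m$ solve this system in $X_n$. Since $X_n$ is flat, this solution is the image of a solution in a finitely generated free algebra $Y_n$ under a homomorphism $\eta_n$, as required.

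The colimit of $Y$ contains a solution of $\Sigma$ that maps to $\bar a$, and it is flat by hypothesis. So $\bar a$ is the image of a solution in a finitely generated free algebra.
\end{proof}

Theorem~\ref{general} also produces covers in settings that are far from additive.

\begin{example}
Let $\X$ be the class of groups of homological dimension at most one, that is, the groups $G$ whose augmentation ideal $I_G$ is a flat $\Z G$-module. It contains $\Z$, and it is axiomatisable by the equational criterion for flatness. If $G$ is the colimit of any diagram of groups $G_i$, then $I_G$ is the colimit of the modules $I_{G_i}\otimes_{\Z G_i}\Z G$, since both modules represent derivations on $G$. Flat modules are closed under direct sums and directed colimits. They are also closed under colimits of $\Delta$-diagrams, by~\cite{bican-01}, Lemma~\ref{cocone} and Proposition~\ref{necessary}. Hence $\X$ has the three corresponding closure properties. So if there is a proper class of strongly compact cardinals, then every group has an $\X$-cover.
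\end{example}

\section{Strongly Flat Covers}

We now return to acts, where large cardinals can be avoided and the criterion can be made explicit.

A {\em coface system} in a monoid $S$ is a family of elements $d^n_i$ satisfying~\eqref{coface}. Equivalently, it is a functor $f\mapsto d_f$ from $\Delta$ to $S$, where $S$ is regarded as a category with one object, so that $d_{gf}=d_gd_f$. The {\em vertex} $v^n_i$ defined in~\eqref{vertices} is $d_f$ for the map $f:[0]\to[n]$ with value $i$, and $v^0_0=1$. We call the system {\em faithful} if $v^n_0,\ldots,v^n_n$ are distinct for every $n$. Since
\begin{equation}\label{move}
d_fv^m_k=v^n_{f(k)}\qquad\text{for }f:[m]\to[n],
\end{equation}
this says exactly that the functor is faithful.

A coface system determines a $\Delta$-diagram $X$ of $S$-acts, in which $X_n=S$ and $X(f)$ is left multiplication by $d_f$. In $X(L)$ we write $z_I=\varepsilon_I(1)$, so that $z_I=z_Jd_{\iota_{I,J}}$ whenever $I\subseteq J$.

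\begin{lemma}\label{large}
Let $S$ be a monoid with a faithful coface system and let $L$ be a non-empty linearly ordered set. Then $X(L)$ is locally cyclic and strongly flat, and the elements $z_{\{q\}}$, $q\in L$, are distinct.
\end{lemma}
\begin{proof}
The act $X(L)$ is a directed colimit of copies of $S$, and so it is locally cyclic and strongly flat. If $z_{\{p\}}=z_{\{q\}}$ then $d_{\iota_{\{p\},J}}=d_{\iota_{\{q\},J}}$ for some finite $J$ containing $p$ and $q$. By faithfulness $p=q$.
\end{proof}

Let $\Con(S)$ be the set of right congruences on $S$. It is an $S$-act under
$$
\rho s=\{(u,v)\in S\times S:(su,sv)\in\rho\}.
$$
For an element $x$ of an $S$-act $F$ put $\ann(x)=\{(u,v):xu=xv\}$. Then $\ann(xs)=\ann(x)s$, and so $\ann:F\to\Con(S)$ is an $S$-map. This act is familiar in other contexts (see for example~\cite{hora-24}). The following observation shows that it can be used to test for covers.

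\begin{lemma}\label{key}
Let $S$ be a monoid, let $F$ be a locally cyclic $S$-act and let $P$ be an $S$-act that satisfies condition $(E)$. If $f:F\to P$ and $g:P\to\Con(S)$ are $S$-maps with $gf=\ann$, then $f$ is injective.
\end{lemma}
\begin{proof}
Suppose that $f(x)=f(y)$, and write $x=zs$ and $y=zt$. Then $f(z)s=f(z)t$, so by $(E)$ there exist $w\in P$ and $u\in S$ with $f(z)=wu$ and $us=ut$. The congruence $g(w)$ is reflexive and therefore contains $(us,ut)$. Hence
$$
(s,t)\in g(w)u=gf(z)=\ann(z),
$$
and so $x=y$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $S$ be a monoid and let $\kappa=\max\{|S|,\aleph_0\}$. The following are equivalent.
\begin{enumerate}
\item[(1)] Every $S$-act has an $\SF$-cover.
\item[(2)] The $S$-act $\Con(S)$ has an $\SF$-precover.
\item[(3)] The indecomposable strongly flat $S$-acts are bounded in cardinality.
\item[(4)] $S$ contains no faithful coface system.
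\item[(5)] There exists $\alpha<\kappa^+$ such that every indecomposable strongly flat $S$-act has cardinality less than $\beth_\alpha$.
\item[(6)] $\SF$ is closed under colimits of $\Delta$-diagrams.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ is trivial.

\smallskip

$(2)\Rightarrow(3)$. Let $g:P\to\Con(S)$ be an $\SF$-precover and let $F$ be an indecomposable strongly flat act. Then $\ann=gf$ for some $f:F\to P$, and $f$ is injective by Lemmas~\ref{filter} and~\ref{key}. Hence $|F|\le|P|$.

\smallskip

$(3)\Rightarrow(4)$ follows from Lemma~\ref{large}.

\smallskip

$(4)\Rightarrow(5)$. Suppose that for every $\alpha<\kappa^+$ there is an indecomposable strongly flat act $F_\alpha$ with $|F_\alpha|\ge\beth_\alpha$. Fix $F=F_\alpha$ and order it linearly. By induction on $|J|$ we choose $y_J\in F$ and $s_{I,J}\in S$, for $I\subseteq J$ in $\Fin(F)$, such that
$$
y_{\{x\}}=x,\quad s_{J,J}=1,\quad y_I=y_Js_{I,J},\quad s_{I',J}s_{I,I'}=s_{I,J}\qquad(I\subseteq I'\subseteq J).
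$$
There is nothing to choose when $|J|=1$. When $|J|\ge2$, apply Lemma~\ref{filter} to the family of elements $y_I$, $\emptyset\ne I\subsetneq J$, and the relations $y_{I'}s_{I,I'}=y_I1$ for $I\subseteq I'\subsetneq J$. It gives exactly the required $y_J$ and $s_{I,J}$.

Sending $I\subseteq J$ to $s_{I,J}$ defines a functor $\Fin(F_\alpha)\to S$ for each $\alpha$. Apply Lemma~\ref{extract} with $\D=S$. We obtain a coface system such that, for every $n$, there is a subset $J=\{x_0<\cdots<x_n\}$ of some $F_\alpha$ with $v^n_i=s_{\{x_i\},J}$ for all $i$. Since $y_Jv^n_i=x_i$, the vertices $v^n_0,\ldots,v^n_n$ are distinct. So the system is faithful and (4) fails.

\smallskip

$(5)\Rightarrow(1)$. This is the argument of~\cite[Corollary 4.14]{bailey-14}. The indecomposable strongly flat acts have a set of representatives up to isomorphism, which we may take to contain $S$. Given an act $A$, let $P$ be the coproduct of one copy of $F$ for each representative $F$ and each $S$-map $F\to A$. Every strongly flat act is a coproduct of indecomposable ones, so the induced map $P\to A$ is an $\SF$-precover. By Lemma~\ref{reduced}, $A$ has an $\SF$-cover.

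\smallskip

$(1)\Rightarrow(6)$ follows from Lemma~\ref{cocone} and Proposition~\ref{necessary}.

\smallskip

$(6)\Rightarrow(4)$. Suppose that $S$ contains a faithful coface system, with associated diagram $X$. Let $C$ be the colimit of $X$, with canonical maps $a_n:X_n\to C$. By (6), $C$ is strongly flat. Each order automorphism $\sigma$ of $\Q$ induces an automorphism of the act $X(\Q)$ taking $z_I$ to $z_{\sigma(I)}$. Hence $\rho_n=\ann(z_I)$, where $|I|=n+1$, depends only on $n$. From $z_I=z_Jd_{\iota_{I,J}}$ we get $\rho_m=\rho_nd_f$ for every $f:[m]\to[n]$. So there is an $S$-map $g:C\to\Con(S)$ with $g(a_n(1))=\rho_n$.

There is also an $S$-map $h:X(\Q)\to C$ with $h(z_I)=a_{|I|-1}(1)$, and $gh=\ann$. By Lemma~\ref{key}, $h$ is injective. But $h$ identifies all the elements $z_{\{q\}}$, and these are distinct by Lemma~\ref{large}.
\end{proof}

\begin{remark}
Lemma~\ref{key} asks only that $P$ satisfy $(E)$. So if $S$ contains a faithful coface system, then $\Con(S)$ has no $\X$-precover for any class $\X\supseteq\SF$ whose members satisfy $(E)$.
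\end{remark}

\section{Examples and Bounds}

Let $\M$ be the class of monoids $S$ such that every $S$-act has an $\SF$-cover. The full transformation monoid on $\mathbb N$ has arbitrarily large indecomposable strongly flat acts~\cite[Example 5.13]{bailey-14}, and so by Theorem~\ref{main} it does not belong to $\M$.

To apply condition (4) it is useful to note that, by~\eqref{move},
\begin{equation}\label{shift}
d^{n+1}_iv^n_i=v^{n+1}_{i+1},\qquad d^{n+1}_{i+1}v^n_i=v^{n+1}_i,\qquad d^{n+1}_iv^n_j=d^{n+1}_{i+1}v^n_j\quad(j\ne i).
\end{equation}
In a faithful system, therefore, $d^{n+1}_{i+1}\ne d^{n+1}_i$, whereas $d^{n+1}_{i+1}d^n_i=d^{n+1}_id^n_i$ by~\eqref{coface}. So no $d^n_i$ is right cancellable. This recovers the fact~\cite[Corollary 5.6]{bailey-14} that right cancellative monoids belong to $\M$.

\begin{corollary}\label{closure}
Let $S$ and $T$ be monoids.
\begin{enumerate}
\item $S\in\M$ if and only if every countable submonoid of $S$ belongs to $\M$.
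\item If $S,T\in\M$ then $S\times T\in\M$.
\item If there is a finite bound on the size of the antichains of principal right ideals of $S$, then $S\in\M$.
\item If every element of $S$ is idempotent, then $S\in\M$.
\end{enumerate}
\end{corollary}
\begin{proof}
1. A coface system generates a countable submonoid.

2. Suppose that $v^m_i=v^m_j$ with $i<j$ in some coface system. For every $n\ge m$ there is a map $f:[m]\to[3n]$ with $f(i)=n$ and $f(j)=2n$, and so $v^{3n}_n=v^{3n}_{2n}$ by~\eqref{move}. For a system in $S\times T$ this holds in both coordinates when $n$ is large, so the system is not faithful.

3. If $v^n_i=v^n_js$ with $j\ne i$, then~\eqref{shift} gives $v^{n+1}_{i+1}=v^{n+1}_i$. So in a faithful system the ideals $v^n_0S,\ldots,v^n_nS$ form an antichain for every $n$.

4. Given a coface system, consider $J=\{p<q\}\subseteq\Q$. For each $i\in\{0,1,2\}$ we can add a point to $J$ in position $i$, and so $z_J=z_Id^2_i$ in $X(\Q)$ for some $I$. As $d^2_i$ is idempotent, $z_Jd^2_i=z_J$. Hence
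$$
z_{\{q\}}=z_Jd^1_0=z_Jd^2_2d^1_0=z_Jd^2_0d^1_1=z_Jd^1_1=z_{\{p\}},
$$
and the system is not faithful by Lemma~\ref{large}.
\end{proof}

\begin{example}
A monoid is right perfect if and only if it satisfies the descending chain condition $M_L$ on principal left ideals and all its acts satisfy the ascending chain condition on cyclic subacts~\cite{fountain-76,isbell-71}. Question 3.3 in the arXiv version of~\cite{bailey-16} asks whether every monoid in $\M$ that satisfies $M_L$ is right perfect. The answer is no. The monoid $S=(\mathbb N\cup\{\infty\},\min)$ satisfies $M_L$, and it belongs to $\M$ by Corollary~\ref{closure}. However, $1S\subsetneq2S\subsetneq\cdots$ is an infinite ascending chain of cyclic subacts of $S$.
\end{example}

Kruml's monoid is not commutative, nor even right reversible (see~\cite{cox-25}). In fact commutativity does not guarantee the existence of covers.

\begin{theorem}
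There is a countable commutative monoid $S$ with zero, in which $x^2=0$ for all $x\ne1$, such that $\Con(S)$ has no $\SF$-precover.
\end{theorem}
\begin{proof}
Let $T$ be the commutative monoid generated by symbols $d^n_i$ subject to~\eqref{coface}. Call $n$ the level of $d^n_i$. The relations preserve the number of letters of each level in a word. The elements containing two letters of the same level form an ideal $K$, and we let $S$ be the Rees quotient $T/K$. Clearly $x^2=0$ for all $x\ne1$ in $S$.

A commutative word that consists of one letter from each of the levels $1,\ldots,n$ can be written uniquely as $d^n_{i_n}\cdots d^1_{i_1}$. It therefore determines a point $\delta^n_{i_n}\cdots\delta^1_{i_1}(0)$ of $[n]$. A defining relation replaces two letters of adjacent levels by two others with the same composite in $\Delta$, and so does not change this point. The point determined by $v^n_i$ is $i$. Hence $v^n_0,\ldots,v^n_n$ are distinct elements of $T\setminus K$, and the $d^n_i$ form a faithful coface system in $S$. Now apply Theorem~\ref{main}.
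\end{proof}

The finitely generated submonoids of this monoid are finite and so belong to $\M$. Thus `countable' cannot be replaced by `finitely generated' in Corollary~\ref{closure}.

\medskip

We finish by showing that conditions (4) and (5) of Theorem~\ref{main} cannot be improved. For a small category $\C$, let $M(\C)$ be the monoid consisting of the morphisms of $\C$ together with a new zero and a new identity. The product $gf$ of two morphisms is their composite if this is defined, and is 0 otherwise.

\begin{lemma}\label{category}
Let $\C$ be a small category. Then $M(\C)\in\M$ if and only if there is no faithful functor $\Delta\to\C$.
\end{lemma}
\begin{proof}
A faithful functor $X:\Delta\to\C$ gives the faithful coface system $d^n_i=X(\delta^n_i)$. Conversely, take a faithful coface system in $M(\C)$. No $d^n_i$ is 1, since no $d^n_i$ is right cancellable. If some $d_f$ were 0 then some vertex $v^n_i$ would be 0 by~\eqref{move}, and~\eqref{shift} would give $v^{n+1}_i=v^{n+1}_{i+1}$. So the $d^n_i$ are morphisms of $\C$ and all the composites $d^{n+1}_jd^n_i$ are defined. For $n\ge1$, the $d^n_i$ therefore have a common codomain, which is the domain of every $d^{n+1}_j$. Also $d^1_0$ and $d^1_1$ have the same domain, because $d^2_2d^1_0=d^2_0d^1_1$. So the system defines a faithful functor $\Delta\to\C$. The result follows from Theorem~\ref{main}.
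\end{proof}

Let $c$ be a colouring of the non-empty finite subsets of a set $L$. Call $c$ {\em ill-founded} if there are colours $c_0,c_1,\ldots$ such that, for every $n$, some $(n+1)$-element set has all its $(m+1)$-element subsets coloured $c_m$ for all $m\le n$. Otherwise call $c$ {\em well-founded}. Colourings of this kind are studied in~\cite{kolesnikov-16}, and the proof of the next lemma is the classical stepping-up argument.

\begin{lemma}\label{colouring}
Let $\kappa$ be an infinite cardinal and let $\alpha<\kappa^+$. Then a set of cardinality $\beth_\alpha$ has a well-founded colouring with at most $\kappa$ colours.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. For $\alpha=0$, give the singletons distinct colours and colour the other sets arbitrarily. For a limit $\alpha$, take the disjoint union of sets $L_\beta$, $\beta<\alpha$, with well-founded colourings $c^\beta$. Give $I\subseteq L_\beta$ the colour $(\beta,c^\beta(I))$, and give all other sets one new colour. The colour $c_0$ then confines all the sets in the definition of ill-foundedness to a single $L_\beta$.

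Suppose now that $c$ is a well-founded colouring on $L$. Well-order $L$ and order $\{0,1\}^L$ lexicographically. For $x_0<\cdots<x_n$ in $\{0,1\}^L$, let $e_k\in L$ be the first coordinate at which $x_{k-1}$ and $x_k$ differ. Then $e_k\ne e_{k+1}$, and for $i<j$ the first coordinate at which $x_i$ and $x_j$ differ is $\min\{e_{i+1},\ldots,e_j\}$. Give all singletons the same colour. For $n\ge1$, colour $\{x_0,\ldots,x_n\}$ by the pair consisting of $c(\{e_1,\ldots,e_n\})$ and the truth value of the statement `$n\ge2$ and $e_1<e_2$'.

Suppose that $c'_0,c'_1,\ldots$ show this colouring to be ill-founded, and let $x_0<\cdots<x_n$ be a corresponding set with $n\ge2$. All its triples have the same colour, so $e_1,\ldots,e_n$ is strictly monotone. If $k_1<\cdots<k_m$, then $e_{k_1},\ldots,e_{k_m}$ are the successive first differences of
$$
\{x_{k_1-1},\ldots,x_{k_m-1},x_n\}\qquad\text{or}\qquad\{x_0,x_{k_1},\ldots,x_{k_m}\},
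$$
according as the sequence increases or decreases. So the $c$-colour of every $m$-element subset of $\{e_1,\ldots,e_n\}$ is the first component of $c'_m$. As $n$ is arbitrary, $c$ is ill-founded, a contradiction.
\end{proof}

\begin{theorem}
Let $\kappa$ be an infinite cardinal and let $\alpha<\kappa^+$. Then there is a monoid $S\in\M$ with $|S|\le\kappa$ that has an indecomposable strongly flat act of cardinality at least $\beth_\alpha$.
\end{theorem}
\begin{proof}
Let $c$ be a well-founded colouring, with at most $\kappa$ colours, on a set $L$ of cardinality $\beth_\alpha$. An {\em embedding} between subsets of $L$ is an injection that preserves the colours of all non-empty finite subsets. Let $\C$ have one object for each isomorphism type of non-empty finite subset of $L$, with the embeddings as morphisms. Put $S=M(\C)$, so that $|S|\le\kappa$.

Suppose that $X:\Delta\to\C$ is faithful, with vertices $v^n_i:X_0\to X_n$. Choose $x\in X_0$ with $v^1_0(x)\ne v^1_1(x)$, and put $J_n=\{v^n_0(x),\ldots,v^n_n(x)\}$. Since every $X(f)$ is injective,~\eqref{move} shows that $|J_n|=n+1$. It also shows that each $(m+1)$-element subset of $J_n$ is the image of $J_m$ under some $X(f)$, and so has colour $c(J_m)$. This contradicts well-foundedness. Hence $S\in\M$ by Lemma~\ref{category}.

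Let $F$ consist of a point 0 and all embeddings of objects of $\C$ into $L$. The morphisms of $\C$ act by composition where this is defined and give 0 otherwise, and the zero and identity of $S$ act in the obvious way. Then $F$ is an $S$-act and $|F|\ge|L|$. For each non-empty finite $I\subseteq L$ choose an embedding $e_I:C_I\to L$ with image $I$. Then $F$ is the directed union of the cyclic subacts $e_IS$. Since $e_I$ is injective, $e_IS$ is isomorphic to $1_{C_I}S$, which is a retract of $S$ and hence strongly flat. So $F$ is locally cyclic and strongly flat.
\end{proof}

Finally, regard the countably infinite monoids as multiplication tables on $\mathbb N$. We use the classical fact that the well-founded infinite trees of finite sequences of natural numbers form a complete coanalytic set (see~\cite{kechris-95}).

\begin{theorem}
The countably infinite monoids in $\M$ form a complete coanalytic set. In particular $\M$ cannot be defined by a set of first order sentences, or by a sentence of $L_{\omega_1,\omega}$.
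\end{theorem}
\begin{proof}
Condition (4) of Theorem~\ref{main} says that no sequence of elements satisfies a certain Borel condition, so the set is coanalytic.

Given an infinite tree $T$, let $\C_T$ be the category whose objects are the nodes of $T$. If $t$ is an initial segment of $t'$ then the morphisms $t\to t'$ are the maps $[|t|]\to[|t'|]$ in $\Delta$, where $|t|$ is the length of $t$. Otherwise there are no morphisms $t\to t'$. An infinite branch of $T$ gives a faithful functor $\Delta\to\C_T$. Conversely, if $X:\Delta\to\C_T$ is faithful then each $X_n$ is an initial segment of $X_{n+1}$. The lengths $|X_n|$ are unbounded, because there are at least $n+1$ morphisms $X_0\to X_n$. So $T$ has an infinite branch.

By Lemma~\ref{category}, $M(\C_T)\in\M$ if and only if $T$ is well-founded. Listing the elements of $M(\C_T)$ according to a fixed enumeration of all possible morphisms makes its multiplication table a Borel function of $T$. This proves completeness. The last statement follows because a class defined in either of those ways is Borel.
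\end{proof}

Two questions are left open by Corollary~\ref{varieties}. We do not know whether its converse part can be proved in ZFC for every variety, as it can for modules and, by Theorem~\ref{main}, for acts. We also do not know whether the colimit of a $\Delta$-diagram of finitely generated free groups is always locally free. In the presence of a proper class of strongly compact cardinals, this is equivalent to the flat cover conjecture for groups.

\end{document}
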